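# Homological dimension of invariants of binary forms: classification up to 33 and subexponential growth

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G=\mathrm{SL}_2(\mathbb C)$, let $V_n$ be the module of binary forms of degree $n$, and let $V=V_{n_1}\oplus\dots\oplus V_{n_p}$ with all $n_i\ge1$. Let $r(V)$ be the minimal number of generators of $R=\mathcal O(V)^G$. The homological dimension of $R$ is
$$h(V)=r(V)-\dim R,$$
and $\dim R=\dim V-3$ whenever this number is positive.

**Known results.** Popov [P] classified the modules with $h(V)\le3$. Brouwer and Popoviciu [BP] extended this to $h(V)\le15$, and proved that $h(V_n)\le100$ exactly when $n\le10$. Further individual modules have been computed since, for example by Olive [O], but I know of no classification beyond 15.

For large $n$, Kac [Kac] proved $\log h(V_n)\ge c\sqrt n$ for odd $n$, by bounding $r(V_n)$ below by a partition number. Dixmier, Erdős and Nicolas [DEN] refined his estimate. The best upper bound I know is $\log h(V_n)=O(n\log n)$. It follows by counting monomials from the polynomial degree bounds of Jordan [J] or Derksen [D]. Kadish [Ka] proved a subexponential bound for the invariants of a maximal torus, and predicted subexponential growth for $\mathrm{SL}_2$.

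**New results.** The first theorem extends the classification from 15 to 33.

**Theorem 1.** *One has $16\le h(V)\le33$ if and only if $V$ is one of the following 22 modules.*

| $h(V)$ | $V$ |
|---|---|
| 16 | $5V_1\oplus V_2,\quad 2V_1\oplus3V_2$ |
| 18 | $V_1\oplus V_5,\quad V_2\oplus2V_3$ |
| 19 | $V_1\oplus2V_3,\quad 3V_3,\quad V_1\oplus2V_4,\quad V_2\oplus2V_4$ |
| 20 | $V_1\oplus V_6,\quad V_2\oplus V_6$ |
| 21 | $9V_1$ |
| 23 | $V_2\oplus V_5,\quad 3V_1\oplus V_3$ |
| 25 | $V_7,\quad 6V_1\oplus V_2$ |
| 26 | $V_1\oplus5V_2,\quad 6V_2$ |
| 27 | $2V_1\oplus V_2\oplus V_3$ |
| 28 | $10V_1,\quad 4V_1\oplus2V_2$ |
| 32 | $2V_1\oplus4V_2,\quad V_1\oplus2V_2\oplus V_3$ |

The second theorem concerns arbitrarily large thresholds. It proves Kadish's prediction, with a power saving in the exponent.

**Theorem 2.** *There is an absolute constant $C$ with the following property. If $n\ge2$, $p\le n$ and all $n_i\le n$, then*
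$$h(V)\le r(V)\le\exp\!\big(C\,(pn)^{5/6}\log^2n\big).$$
*In particular, $h(V_n)\le\exp(Cn^{5/6}\log^2n)$.*

Thus, for large $H$, the inequality $h(V_n)\le H$ holds for all $n\le(\log H)^{6/5-o(1)}$. The degree bounds give this only for $n\le c\log H/\log\log H$. I do not determine the optimal exponent in Theorem 2. By Kac's bound it is at least $1/2$.

Section 2 proves Theorem 2. Section 3, which is independent of it, proves Theorem 1.

## 2. Proof of Theorem 2

The generators of $R$ are dual to invariant tensors in which no proper set of factors carries an invariant. A trace identity shows that such a tensor has no long chain of sets of factors, each carrying a small representation. We construct such a chain at random whenever the tensor vanishes on a small set of coordinates. The Fourier estimate we use is in the style of Alon and Freiman's work on subset sums [AF].

### 2.1. The dual of the space of generators

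Fix an $\mathrm{SU}_2$-invariant Hermitian product on $V$. For $S\subseteq[d]=\{1,\dots,d\}$ and $g\in G$, let $g_S$ act on $V^{\otimes d}$ by $g$ in the factors indexed by $S$, and trivially in the others. Let $P_S^j$ be the orthogonal projection onto the $V_j$-isotypic component of this action.

The projection $P^j_S$ commutes with $g_{S'}$ whenever $S\subseteq S'$. Hence projections belonging to nested sets commute, and all of them preserve $(V^{\otimes d})^G$.

The space of symmetric invariant tensors in $V^{\otimes d}$ is dual to $R_d$. Let $\mathcal H_d$ be the annihilator of $(R_+^2)_d$ in it. Then
$$r(V)=\sum_{d\ge1}\dim\mathcal H_d .$$
Every $\Psi\in\mathcal H_d$ satisfies
$$P_S^0\Psi=0\qquad(\emptyset\ne S\subsetneq[d]).\tag{1}$$

Indeed, $P^0_S\Psi$ lies in $(V^{\otimes S})^G\otimes(V^{\otimes S^c})^G$. Let $\alpha,\beta$ be invariant linear forms on $V^{\otimes S}$ and $V^{\otimes S^c}$. Then $(\alpha\otimes\beta)(P_S^0\Psi)=(\alpha\otimes\beta)(\Psi)$. Since $\Psi$ is symmetric, this is the pairing of $\Psi$ with the polynomial $\alpha(v,\dots,v)\beta(v,\dots,v)\in R_+^2$, so it is zero.

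**Lemma 3.** *Let $\Psi\in\mathcal H_d$, let $J\ge1$, and let $\emptyset\ne S_1\subsetneq\dots\subsetneq S_k\subseteq[d]$. If*
$$P^{j_1}_{S_1}\cdots P^{j_k}_{S_k}\Psi\ne0$$
*with all $j_i\le J$, then $k<(J+1)^3$.*

*Proof.* The projections commute, so we may omit any of them. Since $\sum_{j=0}^J(j+1)^2<(J+1)^3$, it suffices to prove $k\le(j+1)^2$ when all $j_i$ equal $j$.

There is an equivariant linear map $a:V^{\otimes S_1}\to V_j$ with
$$(a\otimes1)P^j_{S_2}\cdots P^j_{S_k}\Psi\ne0.$$
The map $a\otimes1$ intertwines the remaining projections with the corresponding projections on $V_j\otimes V^{\otimes S_1^c}$. We can therefore repeat the argument. This gives equivariant maps
$$V_j\otimes V^{\otimes(S_i\setminus S_{i-1})}\to V_j\quad(2\le i\le k),\qquad V_j\otimes V^{\otimes S_k^c}\to\mathbb C,$$
whose composite with $a$ is nonzero on $\Psi$.

Regard these as maps $X_i:V^{\otimes(S_i\setminus S_{i-1})}\to\operatorname{End}V_j$ and $b:V^{\otimes S_k^c}\to V_j^*$. Put $X_1=ab$, which also takes values in $\operatorname{End}V_j$. The composite is the multilinear form
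$$bX_k\cdots X_2a=\operatorname{tr}(X_k\cdots X_2X_1).$$

The Razmyslov–Procesi theorem [Ra, Pr] says that the conjugation invariants of tuples of complex $s\times s$ matrices are generated by traces of words of length at most $s^2$. Suppose $k>(j+1)^2$. Taking multilinear parts, our trace is a linear combination of products of at least two traces, with each $X_i$ occurring once in each product. Each of these traces is an invariant form on a nonempty proper set of tensor factors. By (1), every product vanishes on $\Psi$, a contradiction. ∎

This lemma gives a short proof of a degree bound of Jordan's type.

**Lemma 4.** *If $\mathcal H_d\ne0$, then $d\le D:=(n+1)^6$.*

*Proof.* Let $\Omega_S=\sum_jj(j+2)P^j_S$ be the Casimir operator of $S$. On an invariant tensor $\Phi$, the Lie algebra actions through $S$ and $S^c$ are negatives of each other. Expanding the Casimir operators therefore gives
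$$\sum_{i\notin S}\Omega_{S\cup\{i\}}\Phi=(d-|S|-2)\,\Omega_S\Phi+\sum_{i\notin S}\Omega_{\{i\}}\Phi .$$

Suppose $\Phi=P^j_S\Phi\neq0$ and $S\ne[d]$. Taking the inner product with $\Phi$, we find $i\notin S$ and $j'$ such that
$$P^{j'}_{S\cup\{i\}}\Phi\ne0,\qquad (j'+1)^2\le(j+1)^2+n(n+2).$$
Thus $j'\le j$ or $2j'+1\le n(n+2)$. Starting from $S=\emptyset$ and $0\neq\Psi\in\mathcal H_d$, we obtain a chain of $d$ sets as in Lemma 3, with all $j_i\le(n+1)^2-1$. ∎

### 2.2. Exceptional coordinates

Only finitely many $V$ occur for each $n$, so we may assume that $n$ exceeds a large absolute constant. All implied constants are absolute. Fix $d\le D$ and put
$$N=pn,\qquad m=\Big\lceil\frac{N^{1/6}}{\log n}\Big\rceil,\qquad \ell=2\lceil15\log n\rceil,\qquad J=m\ell,$$
$$M=(J+1)^3,\qquad \tau=\frac1{2M},\qquad L=32M\ell .$$
Then $J=O(N^{1/6})=O(n^{1/3})$, $L=O(N^{1/2}\log n)$ and $\tau L=16\ell$.

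Choose an orthonormal basis of weight vectors of $V$. The weights lie in $[-n,n]$, and each occurs at most $p$ times. A sequence $x$ of $d$ basis vectors, with weights $w_1,\dots,w_d$, gives a basis tensor $e_x$. Write $\Phi_x$ for the corresponding coordinate of a tensor $\Phi$. For $T\subseteq[d]$, define
$$w(T)=\sum_{i\in T}w_i,\qquad E_T(x,\theta)=\sum_{i\in T}(1-\cos\theta w_i).$$

Let $\Theta=[1/n,\pi/m]$. Choose $\Theta_0\subset\Theta$ with at most $n^8$ points, such that every point of $\Theta$ is within $1/(nD)$ of $\Theta_0$. Moving $\theta$ by at most $1/(nD)$ changes $E_T$ by at most 1.

Call $x$ **exceptional** if $E_{[d]}(x,\theta)\le L$ for some $\theta\in\Theta_0$. This depends only on the multiset underlying $x$.

**Lemma 5.** *There are at most $\exp(O(N^{5/6}\log^2n))$ exceptional multisets.*

*Proof.* Fix $\theta\in\Theta_0$. Call a basis vector of weight $w$ *cheap* if $1-\cos\theta w\le m^{-2}$. In that case $\theta w$ is within $3/m$ of $2\pi\mathbb Z$.

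Only $O(n\theta)$ multiples of $2\pi$ can occur, and each accounts for $O(1+1/(m\theta))$ integers $w$. So there are $O(N/m)$ cheap basis vectors. A multiset with $E_{[d]}(x,\theta)\le L$ has at most $Lm^2=O(N^{5/6})$ entries that are not cheap. The total number is therefore at most
$$n^8\,(D+1)^{O(N/m)}\,(\dim V+1)^{Lm^2}.\qquad∎$$

### 2.3. Extending a chain by one step

Put $Q_S=\sum_{j\le J}P^j_S$. Let $Z_T$ be the orthogonal projection onto the span of those $e_x$ for which $E_T(x,\theta)<L/8$ for some $\theta\in\Theta$. The operator $Z_T$ acts only on the factors in $T$.

**Lemma 6.** *Let $\Phi$ be an invariant tensor with $Q_S\Phi=\Phi$, and let $T=S^c$. Form $S'$ by adding each element of $T$ to $S$ independently with probability $\tau$. Then*
$$\mathbb E\big[\mathbf 1_{S'\ne S}\,\|Q_{S'}\Phi\|^2\big]\ \ge\ n^{-16}\|\Phi\|^2-2\|Z_T\Phi\|^2 .$$

*Proof.* We may assume $Z_T\Phi\ne\Phi$. Then $|T|\ge L/16$, so
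$$\mathbb P(S'=S)\le e^{-\tau L/16}=e^{-\ell}.\tag{2}$$

Consider
$$\kappa(\theta)=\Big(\frac1{2m+1}\sum_{u=-m}^me^{iu\theta}\Big)^{\ell}.$$
This is an even trigonometric polynomial of degree $J$, with $0\le\kappa\le1$. Regard it as a class function on $\mathrm{SU}_2$, where $e^{\pm i\theta}$ are the eigenvalues. It is a combination of the characters of $V_0,\dots,V_J$.

Hence $\int\kappa(g)g_{S'}\,dg$ acts on the $V_j$-isotypic component by a real scalar of modulus at most 1, and by zero if $j>J$. Consequently
$$\|Q_{S'}\Phi\|^2\ge\int_{\mathrm{SU}_2}\kappa(g)\langle g_{S'}\Phi,\Phi\rangle\,dg .$$

Because $\Phi$ is invariant, the integrand is a class function. We can therefore evaluate it on the diagonal torus, which acts diagonally in the basis $e_x$. Weyl's integration formula and averaging over $S'$ give
$$\mathbb E\|Q_{S'}\Phi\|^2\ge\sum_x|\Phi_x|^2I(x),\tag{3}$$
where
$$I(x)=\frac2\pi\int_0^\pi\kappa(\theta)\sin^2\theta\ \operatorname{Re}F(\theta)\,d\theta,\qquad F(\theta)=e^{i\theta w(S)}\prod_{k\in T}(1-\tau+\tau e^{i\theta w_k}).$$

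Always $I(x)\ge-1$. We claim that
$$I(x)\ge2n^{-16}\quad\text{if }\Phi_x\ne0\text{ and }Z_Te_x=0.\tag{4}$$
The lemma follows from (2), (3) and (4).

Fix $x$ as in (4). Invariance gives $w(T)=-w(S)$, and $Q_S\Phi=\Phi$ gives $|w(S)|\le J\le n/2$. Put $\sigma^2=\tau\sum_{k\in T}w_k^2$. From $E_T(x,1/n)\ge L/8$ and $d\le D$ we get
$$4\ell n^2\le\sigma^2\le n^{10}.\tag{5}$$
We also use the identity
$$|1-\tau+\tau e^{iu}|^2=1-2\tau(1-\tau)(1-\cos u).\tag{6}$$

*The range $\pi/m\le\theta\le\pi$.* Here $\kappa(\theta)\le\big((2m+1)\sin(\theta/2)\big)^{-\ell}\le2^{-\ell}$.

*The range $\theta\in\Theta$.* By (6), $|F(\theta)|\le\exp(-\tau E_T(x,\theta)/2)\le e^{-\ell}$.

*The range $0\le\theta\le1/n$.* Here $\kappa(\theta)\ge1-\ell m^2/(2n^2)\ge1/2$, and all $|\theta w_k|\le1$. So (6) gives
$$e^{-\sigma^2\theta^2}\le|F(\theta)|\le e^{-\sigma^2\theta^2/6}.$$
For $|u|\le1$ we have $\arg(1-\tau+\tau e^{iu})=\tau u+O(\tau|u|^3)$. Thus $F(\theta)$ has argument
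$$(1-\tau)\theta\,w(S)+O(n\sigma^2\theta^3).$$
The first term has modulus at most $1/2$. Put $\theta_0=c(n\sigma^2)^{-1/3}$, with $c>0$ a sufficiently small absolute constant. Then $\theta_0\le1/n$. On $[0,\theta_0]$ the argument has modulus at most 1, so $\operatorname{Re}F\ge|F|/2$ there.

By (5), $\sigma\theta_0\ge c(4\ell)^{1/6}$, which tends to infinity with $n$. In particular $[0,\theta_0]$ contains $[0,1/\sigma]$, and so contributes at least $c_1\sigma^{-3}$ to $I(x)$, with $c_1>0$ absolute. The contribution of $[\theta_0,1/n]$ has modulus at most
$$\sigma^{-3}\int_{\sigma\theta_0}^\infty u^2e^{-u^2/6}\,du\le\tfrac12c_1\sigma^{-3}.$$

Adding the three ranges and using $2^{-\ell}\le n^{-20}$, we obtain
$$I(x)\ge\tfrac12c_1n^{-15}-2n^{-20}\ge2n^{-16}.\qquad∎$$

### 2.4. Conclusion

**Proposition 7.** *If $\Psi\in\mathcal H_d$ and $\Psi_x=0$ for every exceptional $x$, then $\Psi=0$.*

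*Proof.* Suppose $\|\Psi\|=1$. Start with $S_0=\emptyset$. For $1\le t\le M$, form $S_t$ from $S_{t-1}$ by adding each remaining index independently with probability $\tau$. Put
$$\Psi_t=Q_{S_t}\cdots Q_{S_1}\Psi$$
if $S_0\subsetneq\dots\subsetneq S_t$, and $\Psi_t=0$ otherwise. Let $a_t=\mathbb E\|\Psi_t\|^2$, so that $a_0=1$.

Fix $t<M$ and let $T=S_t^c$. Each index lies in $T$ independently with probability $(1-\tau)^t\ge1/2$. Let $x$ be non-exceptional and let $\theta\in\Theta_0$. Since $1-e^{-y}\ge y/2$ on $[0,1]$,
$$\mathbb E\,e^{-E_T(x,\theta)/2}\le e^{-E_{[d]}(x,\theta)/8}\le e^{-L/8}.$$
Markov's inequality gives $\mathbb P\big(E_T(x,\theta)\le L/8+1\big)\le2e^{-L/16}$. Summing over $\Theta_0$, and then over $x$ with weights $|\Psi_x|^2$, yields
$$\mathbb E\|Z_T\Psi\|^2\le2n^8e^{-L/16}\le n^{9-60M}.$$

The operator $Z_T$ commutes with $Q_{S_1},\dots,Q_{S_t}$, because it acts on different factors. Hence $\|Z_T\Psi_t\|\le\|Z_T\Psi\|$. Applying Lemma 6 conditionally on $S_1,\dots,S_t$, we get
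$$a_{t+1}\ge n^{-16}a_t-2n^{9-60M}.$$
By induction, $a_t\ge n^{-17t}$ for all $t\le M$.

In particular $a_M>0$. So some strictly increasing chain of $M=(J+1)^3$ nonempty sets satisfies $Q_{S_M}\cdots Q_{S_1}\Psi\ne0$. Expanding each $Q_{S_t}$ contradicts Lemma 3. ∎

The coordinates of a symmetric tensor depend only on multisets. By Proposition 7, $\dim\mathcal H_d$ is therefore at most the number of exceptional multisets. Lemmas 4 and 5 give
$$r(V)\le D\exp\big(O(N^{5/6}\log^2n)\big),$$
which proves Theorem 2. ∎

## 3. Proof of Theorem 1

We abbreviate a module by its list of degrees, so that $1223$ means $V_1\oplus2V_2\oplus V_3$. The algebra of covariants of $W$ is $\operatorname{Cov}(W)=\mathcal O(W\oplus V_1)^G$. The *order* of a covariant is its degree in $V_1$. Transvectants $(u,v)_k$ are normalized as in [BP].

### 3.1. Quoted values

We use the classification for $h\le15$, and the following values proved or tabulated in [BP].

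* The entries of Theorem 1 other than $233$, $244$ and $1223$. For $aV_1\oplus bV_2$ they come from the formula
$$r=\tbinom b3+\tbinom{a+1}2\tbinom{b+1}2+\tbinom a2+\tbinom{b+1}2.\tag{7}$$
* $h(33)=2$, $h(44)=1$, $r(223)=18$, $r(233)\ge26$, and $h(V_n)\ge85$ for $n\ge9$.
* The lower bounds in this table:

| $V$ | 18 | 68 | 126 | 134 | 234 | 334 | 344 | 1114 | 1124 | 1444 | 4444 | 2223 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $h\ge$ | 61 | 75 | 90 | 55 | 34 | 59 | 34 | 55 | 48 | 89 | 63 | 39 |

We also use two further results. Olive [O] found $r(46)=60$, so $h(46)=51$. Shioda [S] showed that $V_8$ has one generator in each degree $2,\dots,10$.

### 3.2. Tools

**(a) Monotonicity and slices** [P, Kac]. One has $h(V\oplus W)\ge h(V)$. If $Gv$ is closed with stabilizer $\Gamma$, then $h(V)$ is at least the homological dimension of $\mathcal O(V/\mathfrak gv)^\Gamma$.

**(b) Inclusion–exclusion.** If $\dim A>3$, then
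$$h(A\oplus B\oplus C)\ge h(A\oplus B)+h(A\oplus C)-h(A).$$
To see this, count the multihomogeneous generators of degree zero in $B$ or in $C$.

**(c) Adding a quadratic.** The quotient of $\mathcal O(V_2)$ by the discriminant is $\mathcal O(V_1)^{\pm1}$. Hence $r(W\oplus V_2)-1$ is the number of generators of the even-order part of $\operatorname{Cov}(W)$. If all summands of $W\neq0$ have even degree, this gives $h(W\oplus V_2)=h(W\oplus V_1)$. In particular, $h(244)=h(144)=19$.

**(d) Polarization.** For $W\oplus aV_k$, the space $R_+/R_+^2$ is a polynomial $\mathrm{GL}_a$-module. A Schur module $S_\lambda$ that occurs for one $a$ occurs with the same multiplicity for all larger $a$. In particular, each generator of $\operatorname{Cov}(W)$ of order $o$ gives $\binom{a+o-1}{o}$ generators for $W\oplus aV_1$.

**(e) Poincaré series.** Since $R$ is factorial, two members of a minimal generating set form a regular sequence. Let their degrees be $e,e'$, and let $P(t)=\sum a_it^i$ be the Poincaré series of $R$. The quotient by them has series $\sum b_it^i=(1-t^e)(1-t^{e'})P(t)$. So $R$ has at least
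$$b_i-\sum_{0<k<i/2}b_kb_{i-k}-\binom{b_{i/2}+1}2$$
further generators of degree $i$. The last term is omitted for odd $i$.

### 3.3. Two exact values

**Lemma 8.** $r(233)=26$, *and hence* $h(233)=18$.

*Proof.* Let $E$ be the even-order part of $\operatorname{Cov}(2V_3)$ and put $Q=E_+/E_+^2$. By (c) and the quoted lower bound, it suffices to show $\dim Q\le25$.

For the two cubics $f_1,f_2$, put
$$H_{ij}=(f_i,f_j)_2,\qquad l_1=(H_{11},f_2)_2,\qquad l_2=(H_{22},f_1)_2.$$
The classical system of 26 generators of $\operatorname{Cov}(2V_3)$ [Go] consists of 14 forms of even order and the 12 forms
$$f_i,\qquad l_i,\qquad(f_i,H_{jj})_1,\qquad(l_i,H_{jj})_1.$$
Modulo decomposable covariants, these four families span $\mathrm{GL}_2$-modules $\mathcal F=S_1$, $\mathcal L=S_{21}$, $\mathcal T=S_3$ and $\mathcal U=S_{41}$. Their (degree, order) are $(1,3)$, $(3,1)$, $(3,3)$ and $(5,1)$.

The space $Q$ is spanned by the 14 even generators and the products of two odd ones. The products $\mathcal F\mathcal F$ contribute at most 3 dimensions.

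Put
$$I=(f_1,f_2)_3,\quad Y=(f_1,f_2)_1,\quad A_{ij}=(H_{11},H_{ij})_2,\quad K_{ij}=(H_{11},H_{ij})_1.$$
The next table lists elements of $E_+^2$ in four spaces of covariants. The dimensions follow by Clebsch–Gordan from
$$S^2V_3=V_6+V_2,\quad S^3V_3=V_9+V_5+V_3,\quad S^4V_3=V_{12}+V_8+V_6+V_4+V_0.$$

| bidegree | order | dimension | elements of $E_+^2$ |
|---|---|---|---|
| $(2,2)$ | 4 | 4 | $H_{12}^2,\ IY,\ H_{11}H_{22}$ |
| $(3,1)$ | 6 | 3 | $If_1^2,\ H_{11}Y$ |
| $(4,2)$ | 2 | 5 | $IK_{12},\ A_{11}H_{22},\ A_{12}H_{12},\ I^2H_{11},\ A_{22}H_{11}$ |
| $(4,2)$ | 4 | 5 | $If_1l_1,\ A_{12}Y,\ H_{12}K_{12},\ IH_{11}H_{12},\ H_{11}K_{22}$ |

The elements in each row are linearly independent. To check this, specialize to $f_1=x^3+y^3$ and $f_2=ax^3+3bx^2y+3cxy^2+dy^3$. Put $s=a+d$, $t=d-a$ and $z=ac-b^2$. Up to nonzero constants, the leading terms in $x$ are, row by row,

* $c^2x^4,\ tbx^4,\ zx^3y$;
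* $tx^6,\ bx^5y$;
* $tcx^2,\ zx^2,\ scx^2,\ t^2xy,\ (ad-bc)xy$;
* $tbx^4,\ sbx^4,\ c^2x^4,\ tcx^3y,\ zx^3y$.

By the first row, at most one summand of $\mathcal F\otimes\mathcal L=S_{31}\oplus S_{22}$ survives in $Q$. It contributes at most 3 dimensions. By the second row, at most one summand of $\mathcal F\otimes\mathcal T=S_4\oplus S_{31}$ survives. It contributes at most 5.

The modules $S^2\mathcal L$, $\mathcal L\otimes\mathcal T$ and $\mathcal F\otimes\mathcal U$ involve only $S_{51}$ and $S_{42}$. Both have the weight $(4,2)$, so by the last two rows these products vanish in $Q$.

For the remaining products, let $u,v$ have odd order and let $H=H_{jj}$. The identity $u(v,H)_1+v(H,u)_1+H(u,v)_1=0$ gives
$$u\,(v,H)_1\equiv v\,(u,H)_1\pmod{E_+^2}.\tag{8}$$
If $u$ belongs to $\mathcal T$ or $\mathcal U$, then $(u,H)_1$ has (degree, order) equal to $(5,3)$ or $(7,1)$, so it is a decomposable covariant. Thus $\mathcal{TT}$, $\mathcal{TU}$ and $\mathcal{UU}$ vanish in $Q$.

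Finally, (8) and the Leibniz rule give $l_i(l_k,H)_1\equiv(l_il_k,H)_1$. We have shown that $l_il_k\in E_+^2$. As it has order 2, it is a sum of products of nonconstant invariants with covariants of order 2. The same then holds for $(l_il_k,H)_1$, so $\mathcal{LU}$ vanishes in $Q$.

Altogether $\dim Q\le14+3+3+5=25$. ∎

**Lemma 9.** *The algebra $\operatorname{Cov}(2V_2\oplus V_3)$ has $18,13,6,4$ generators of orders $0,1,2,3$ respectively, and no others. Hence $r(1223)=41$ and $h(1223)=32$.*

*Proof.* Let $q,s$ be the quadratics, $c$ the cubic, and $H=(c,c)_2$. There are $r(223)=18$ generators of order 0. The generators of positive order for $q,c$ alone are as follows [GY, BP]:

* order 3: $c,\ (c,q)_1,\ (c,H)_1$;
* order 2: $q,\ H,\ (q,H)_1$;
* order 1: four forms, of bidegrees $(1,1),(2,1),(1,3),(2,3)$ in $(q,c)$.

We use two classical facts [GY]. First, by Gordan's theorem on adjoining a quadratic (see also [O]), the generators of positive order for $q,s,c$ can be chosen among $s$ and the forms $(C,s^{\lceil k/2\rceil})_k$. Here $C$ runs through the list above and $0\le k\le\operatorname{ord}C$. Second, $((u,v)_1,w)_1$ is decomposable when $u,v,w$ have order at least 2.

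This leaves 4 candidates of order 3, 6 of order 2, and 14 of order 1. The last have the following multidegrees in $(q,s,c)$:
$$101,\ 201,\ 103,\ 203,\ 011,\ 021,\ 013,\ 023,\ 111,\ 111,\ 211,\ 121,\ 113,\ 213.$$
There is no candidate of multidegree $123$. By the symmetry between $q$ and $s$, the candidate $213$ is decomposable.

All other candidates are needed. For those not involving both $q$ and $s$, this is the known case. The form $(q,s)_1$ is clearly indecomposable. In order 1, the space of multidegree $111$ has dimension 2 and contains no products. The spaces $211$ and $121$ have dimension 3, and each contains only two products. Finally, by (d), the generator $203$ forces a generator $113$. ∎

All the values in Theorem 1 are now established.

### 3.4. There are no other modules

Assume $h(V)\le33$. By (a), all $n_i\le8$, and every direct summand of $V$ has $h\le33$. In each case below we assume that the earlier cases do not apply.

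**Case 1: $V$ contains $V_5$ or $V_7$.** The forms $x^5+y^5$ and $x^6y+xy^6$ have closed orbits and stabilizer $\mu_5$. Say that a $\mu_5$-module has type $(a,b)$ if the weights $\pm1$ each occur $a$ times and the weights $\pm2$ each occur $b$ times.

The slices in $V_5$ and $V_7$ have types $(1,0)$ and $(1,1)$. A further summand $V_1$ adds $(1,0)$, a summand $V_2$ adds $(0,1)$, and any larger summand adds at least $(1,1)$.

The minimal zero-sum sequences modulo 5 are the unit multiples of $(1,4)$, $(1,1,3)$, $(1,1,1,2)$ and $(1,1,1,1,1)$. So types $(2,1)$ and $(1,2)$ need $5+10+12+14=41$ generating monomials in their six nontrivial variables. Type $(3,0)$ needs $9+42=51$. Each gives $h\ge35$ by (a). Only $5,\ 15,\ 25,\ 7$ remain.

**Case 2: $V$ contains $V_8$.** The quoted values exclude $18$ and $68$, and (c) excludes $28$. By (d), $r(88)\ge\sum_{i=2}^{10}(i+1)=63$, so $h(88)\ge48$.

For $48$, [BP] gives $a_2,\dots,a_7=2,4,8,16,35,60$. Apply (e) with $e=e'=2$. Then $b_2,\dots,b_7=0,4,5,8,21,32$. This gives at least $2+4+5+8+11+12=42$ generators of degree at most 7. The octavic has three more, of degrees 8, 9 and 10. So $h(48)\ge45-11=34$.

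For $38$, [BP] gives $a_2,\dots,a_8=1,1,3,4,9,16,30$. Further coefficients come from the Cayley–Sylvester formula: the multiplicity of $V_{kn-2w}$ in $S^kV_n$ is the coefficient of $q^w$ in $(1-q)\binom{n+k}{k}_q$. The parts of degrees $0,4,6$ in the cubic give $a_9\ge8+22+9=39$.

With $(e,e')=(2,3)$, we get $b_2,\dots,b_8=0,0,2,3,5,10,18$ and $b_9\ge17$. Hence
$$r(38)\ge2+2+3+5+10+15+11=48,\qquad h(38)\ge38.$$
Only $V_8$ itself remains.

**Case 3: $V$ contains $V_6$.** The quoted values exclude $46$ and $126$, and (c) excludes $226$. The sextic has 5 generating invariants and 21 generating covariants of order at least 2. So (d) gives $h(116)\ge5+63-8=60$.

For $66$, take the slice at $(x^3y^3,0)$, whose stabilizer is the diagonal torus. After halving, its nonzero weights are $\pm1,\pm2,\pm3$, with multiplicities $1,2,2$. There are 9 generating monomials of degree 2 in these ten variables. The relations
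$$2=1+1,\quad3=1+1+1,\quad3=2+1,\quad3+1=2+2,\quad3+3=2+2+2$$
give $2(2+2+4+6+12)=52$ more. Thus $h(66)\ge61-9=52$.

For $36$, [BP] gives $a_2,\dots,a_8=1,1,3,4,8,12,21$. Summing the Cayley–Sylvester counts over the degrees $0,2,4,6,8$ in the cubic gives
$$a_9=0+11+10+10+1=32,\qquad a_{10}=6+6+23+11+6=52.$$
With $(e,e')=(2,3)$, we get $b_2,\dots,b_{10}=0,0,2,3,4,6,10,15,23$. Hence
$$r(36)\ge2+2+3+4+6+7+9+9=42,\qquad h(36)\ge34.$$
Only $6,\ 16,\ 26$ remain.

**Case 4: $V$ contains $V_3\oplus V_4$.** The quoted values exclude $134$, $234$, $334$ and $344$. Only $34$ remains.

**Case 5: $V$ contains $2V_3$.** With two further summands, (b) and Lemma 8 give $h\ge18+18-2=34$. Only $33,\ 133,\ 233,\ 333$ remain.

**Case 6: $V$ contains $2V_4$.** By (b), the modules $1144$, $1244$ and $2244$ have $h\ge19+19-1=37$. The quoted values exclude $1444$ and $4444$, and (c) excludes $2444$. Only $44,\ 144,\ 244,\ 444$ remain.

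**Case 7: $V=aV_1\oplus bV_2\oplus V_4$.** The multidegrees listed in [BP] show that the generators for $224$ form the $\mathrm{GL}_2$-module $2S_0\oplus3S_2\oplus2S_{21}\oplus S_3$. By (d), $r(2224)\ge2+18+16+10=46$. By (c), $h(1224)=h(2224)\ge35$.

The quoted values exclude $1114$ and $1124$. So $a+b\le2$, and these modules have $h\le15$ by [BP].

**Case 8: $V=aV_1\oplus bV_2\oplus V_3$.** The quoted value for $2223$ gives $b\le2$. Apply (d) to the covariants of $V_3$, of $V_2\oplus V_3$, and of $2V_2\oplus V_3$ (Lemma 9):
$$\begin{aligned}h(11113)&\ge(1+10+2\cdot20)-9=42,\\ h(11123)&\ge(5+4\cdot3+3\cdot6+3\cdot10)-10=55,\\ h(11223)&\ge(18+13\cdot2+6\cdot3+4\cdot4)-11=67.\end{aligned}$$
So $a+b\le3$. The remaining modules with $h>15$ are $1113$, $1123$ and $1223$.

**Case 9: $V=aV_1\oplus bV_2$.** By (7), $h\le33$ forces $b\le6$. For $b=0,\dots,6$, the largest admissible values of $a$ are $10,6,4,2,2,1,0$. Those modules with $h\ge16$ are the nine of this form listed in Theorem 1. ∎
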